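\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intRN}{\int_{\R^N}}

\begin{document}

\title{Normalized solutions for fractional nonlinear scalar field equations via a dilation-invariant functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the existence and multiplicity theorems of Cingolani, Gallo and Tanaka for
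$$
(-\Delta)^s u+\mu u=g(u)\quad\text{in }\R^N,\qquad \intRN u^2\,dx=m,\qquad u\in H^s_r(\R^N).
$$
Here $N\geq2$, $0<s<1$, and $g$ is a merely continuous, $L^2$ subcritical nonlinearity of Berestycki-Lions type. We compose the energy with the dilation that restores the mass, and obtain an explicit $C^1$ functional with no constraint. Its derivative on the $L^2$ sphere is the equation itself, with $\mu$ already fixed at the value required by the Pohozaev identity. This value is positive at negative energy, which gives compactness. A single gradient step then takes the place of a deformation flow.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The fractional Schr\"odinger equation
$$
i\partial_t\psi=(-\Delta)^s\psi-g(\psi),\qquad (t,x)\in\R\times\R^N,
$$
comes from Laskin's path integral over L\'evy flights \cite{Las}, and it also serves as a model in optics \cite{Lon}. When $g$ is gauge invariant, a standing wave $\psi=e^{i\mu t}u(x)$ can be sought in two ways. One may fix the frequency $\mu$, as in \cite{BL1,BL2} for $s=1$ and in \cite{BKS} for $s<1$. Or one may fix the mass, which the evolution conserves, and treat $\mu$ as an unknown, as in \cite{Stu,CL,Shi,HT,JL1} for $s=1$.

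This paper concerns the second problem, in the class of radial functions:
\begin{equation}\tag{$P_m$}\label{Pm}
(-\Delta)^su+\mu u=g(u)\quad\text{in }\R^N,\qquad \intRN u^2\,dx=m .
\end{equation}
Throughout, $N\geq2$, $s\in(0,1)$, $m>0$, and
$$
\sigma=\frac{2s}{N}\in(0,1),\qquad p=1+2\sigma,\qquad G(t)=\int_0^tg(\tau)\,d\tau .
$$
The standing hypotheses are those of \cite{CGT}:
\begin{itemize}
\item[(g1)] $g\in C(\R,\R)$ and $g(t)/t\to0$ as $t\to0$;
\item[(g2)] $g(t)/|t|^p\to0$ as $|t|\to\infty$;
\item[(g3)] $G(t_0)>0$ for some $t_0>0$.
\end{itemize}
They cover, for instance, $g(t)=|t|^{q-1}t$ with $1<q<p$, and the saturable nonlinearity $t^3/(1+t^2)$.

Let $E=H^s_r(\R^N)$ be the Hilbert space of radial functions in $H^s(\R^N)$. We write $\|\cdot\|_q$ for the $L^q$ norm and
$$
[u,v]=\intRN(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v,\qquad [u]^2=[u,u],\qquad \|u\|^2=[u]^2+\|u\|_2^2 .
$$
The energy and the constraint are
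$$
\cL(u)=\tfrac12[u]^2-\Psi(u),\qquad \Psi(u)=\intRN G(u),\qquad \cS_m=\{u\in E\mid\|u\|_2^2=m\}.
$$
A \emph{solution} of \eqref{Pm} is a function $u\in\cS_m$ such that, for some $\mu\in\R$,
\begin{equation}\label{weak}
[u,\phi]+\mu\intRN u\phi=\intRN g(u)\phi\qquad\text{for all }\phi\in E .
\end{equation}
By rotation invariance, \eqref{weak} then holds for all $\phi\in H^s(\R^N)$. We call $u$ a \emph{Pohozaev solution} if in addition $\mu>0$ and
\begin{equation}\label{poh}
\frac{N-2s}{2}[u]^2+N\Big(\frac\mu2\|u\|_2^2-\Psi(u)\Big)=0 .
\end{equation}
We need two classical facts about $E$; see \cite{DPV} for the first and \cite{Lio} for the second.

\begin{lemma}\label{lem:emb}
One has $\|u\|_{2N/(N-2s)}\leq C[u]$ on $E$. The embedding $E\subset L^q(\R^N)$ is compact for $2<q<\frac{2N}{N-2s}$, and in particular for $q=p+1$.
\end{lemma}

The following three theorems are due to Cingolani, Gallo and Tanaka \cite{CGT}. We include in the statements the minimizing property and the identity \eqref{poh}, which they obtain as supplements. The first two theorems concern existence.

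\begin{theorem}\label{th:1}
Under \textnormal{(g1)--(g3)} there is $m_0\in[0,\infty)$ such that, for every $m>m_0$, the infimum of $\cL$ on $\cS_m$ is negative and is attained at a Pohozaev solution of \eqref{Pm}.
\end{theorem}

\begin{theorem}\label{th:2}
The conclusion of Theorem \ref{th:1} holds for every $m>0$ if, besides \textnormal{(g1)--(g3)},
\begin{itemize}
\item[\textnormal{(g4)}] $g(t)/(|t|^{4s/N}t)\to+\infty$ as $t\to0$.
\end{itemize}
\end{theorem}

The third concerns multiplicity, under the symmetry assumption
\begin{itemize}
\item[(g5)] $g$ is odd.
\end{itemize}

\begin{theorem}\label{th:3}
Let \textnormal{(g1)--(g3)} and \textnormal{(g5)} hold.
\begin{itemize}
\item[\textnormal{(i)}] For each $k\geq1$ there is $m_k\in[0,\infty)$ such that, if $m>m_k$, then \eqref{Pm} has at least $k$ distinct pairs $\pm u$ of Pohozaev solutions with negative energy.
\item[\textnormal{(ii)}] If \textnormal{(g4)} also holds, then for every $m>0$ there is a sequence $(u_n)$ of distinct Pohozaev solutions of \eqref{Pm} with $\cL(u_n)<0$ and $\cL(u_n)\to0$.
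\end{itemize}
\end{theorem}

The difficulty in these theorems is the sign of $\mu$. Since $E\subset L^2(\R^N)$ is not compact, a Palais-Smale sequence on $\cS_m$ may lose mass unless its multipliers stay positive and away from zero. For $s=1$, Theorem \ref{th:3} was proved by Hirata and Tanaka \cite{HT}. Jeanjean and Lu \cite{JL1} then gave a shorter proof by genus theory on the sphere, in which the sign of $\mu$ comes from the Pohozaev identity for the weak limit. In the fractional case that identity is proved in \cite{BKS} when $s>1/2$, or when $g$ is locally H\"older continuous with exponent larger than $1-2s$. We know of no proof for $s\le1/2$ and merely continuous $g$.

The proof in \cite{CGT} avoids this obstacle by working with a Lagrangian on $\R\times E$. It uses the ground state theory of the fixed frequency problem, a Palais-Smale-Pohozaev condition, and a pseudo-gradient flow for an augmented functional on $\R\times\R\times E$ with a Riemannian metric. Multiplicity then comes from three families of minimax values. The underlying deformation theory goes back to \cite{Jea,HT,IT}. See \cite{CGT2} for a later extension to doubly nonlocal equations, and \cite{GS} for a minimization approach to existence with nonlinearities of logarithmic type.

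Our proof uses none of these tools. Every $v\in E\setminus\{0\}$ has exactly one dilate $\pi(v)=v(\cdot/t)$ in $\cS_m$, and its energy is
$$
\Phi(v)=\cL(\pi(v))=\frac12\Big(\frac{m}{\|v\|_2^2}\Big)^{1-\sigma}[v]^2-\frac{m}{\|v\|_2^2}\,\Psi(v).
$$
The map $\pi$ is only continuous, but this formula shows that $\Phi$ is $C^1$. At a point $u\in\cS_m$ one finds
$$
\Phi'(u)=(-\Delta)^su+\mu(u)u-g(u),\qquad \mu(u)=\frac{\sigma[u]^2-2\cL(u)}{m}.
$$
Thus $\mu(u)>0$ at \emph{every} point of negative energy, whether or not it is a solution, and compactness follows in a few lines. To lower the energy, we take one gradient step for $\Phi$ and return to $\cS_m$ by $\pi$, which does not change $\Phi$. Apart from basic functional analysis, the only results we quote are Lemma \ref{lem:emb} and the elementary properties of the genus.

Several ingredients have antecedents. That a functional composed with a non-smooth retraction may be $C^1$ was exploited by Szulkin and Weth \cite{SW} for Nehari manifolds. The closest precedent is the work of Mederski \cite{Med}, who dilates onto the Pohozaev manifold of the problem without mass constraint. Jeanjean and Lu \cite{JL2} use a similar device, with the mass-preserving scaling, in the $L^2$ supercritical case. Changing the mass by a dilation is standard in subadditivity arguments, see for instance \cite{Shi}, and the deformations of \cite{HT,IT} also end with a rescaling. Deformation by finite gradient steps is in the tradition of Krasnosel'skii \cite{Kra}. The final counting argument is the usual one \cite{Rab,JL1}. What we add is the use of $\Phi$ to build the Pohozaev value of the multiplier into an ordinary derivative, and the resulting proof.

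Section \ref{sec:free} introduces $\Phi$ and finds sets on which it is negative. Sections \ref{sec:PS} and \ref{sec:def} contain the compactness and deformation statements. Theorems \ref{th:1} and \ref{th:2} are proved in Section \ref{sec:min}, and Theorem \ref{th:3} in Section \ref{sec:mult}.

\section{Free formulation and geometry of $\Phi$}\label{sec:free}

From now on (g1)--(g3) are in force. We write
$$
\cS_m^c=\{u\in\cS_m\mid\cL(u)\leq c\},
$$
and begin with two standard properties of the energy.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[\textnormal{(i)}] $\Psi\in C^1(E)$, with $\Psi'(u)\phi=\intRN g(u)\phi$. If $u_n\rightharpoonup u$ in $E$, then $\Psi'(u_n)\to\Psi'(u)$ in $E^*$. On bounded sets, $\Psi'$ is bounded and uniformly continuous.
\item[\textnormal{(ii)}] $\cL$ is bounded from below on $\cS_m$, and $\cS_m^0$ is bounded in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
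By (g1) and (g2), for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{growth}
|g(t)|\leq\delta|t|+C_\delta|t|^p,\qquad |G(t)|\leq C_\delta t^2+\delta|t|^{p+1}.
\end{equation}

(i) By \eqref{growth} and dominated convergence, $\Psi$ has the stated G\^ateaux derivative, and $\Psi'$ is bounded on bounded sets. Truncating $g$ at the heights $\pm\delta|t|$, we write $g=g_1+g_2$ with $g_1,g_2$ continuous, $|g_1(t)|\le\delta|t|$ and $|g_2(t)|\leq C_\delta|t|^p$. If $u_n\rightharpoonup u$, then $u_n\to u$ in $L^{p+1}$ by Lemma \ref{lem:emb}, so $g_2(u_n)\to g_2(u)$ in $L^{(p+1)/p}$. Hence
$$
\limsup_n\|\Psi'(u_n)-\Psi'(u)\|_{E^*}\leq\delta\sup_n\big(\|u_n\|_2+\|u\|_2\big).
$$
As $\delta$ is arbitrary, $\Psi'(u_n)\to\Psi'(u)$. In particular $\Psi\in C^1(E)$.

Finally, let $(u_n)$, $(v_n)$ be bounded with $\|u_n-v_n\|\to0$. Any subsequence has a further subsequence along which $u_n$ and $v_n$ have a common weak limit. So $\Psi'(u_n)-\Psi'(v_n)\to0$, which proves uniform continuity.

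(ii) H\"older's inequality and Lemma \ref{lem:emb} give
$$
\|u\|_{p+1}^{p+1}\leq\|u\|_{2N/(N-2s)}^2\|u\|_2^{2\sigma}\leq C[u]^2\|u\|_2^{2\sigma}.
$$
Taking $\delta$ small in \eqref{growth}, we get $\cL(u)\geq\frac14[u]^2-C_\delta m$ on $\cS_m$.
\end{proof}

For $v\in E\setminus\{0\}$ set
$$
\rho=\rho(v)=\frac m{\|v\|_2^2},\qquad \pi(v)(x)=v\big(\rho^{-1/N}x\big).
$$
The map $\pi:E\setminus\{0\}\to\cS_m$ is odd and equals the identity on $\cS_m$. It is also continuous. Indeed, the operators $v\mapsto v(\cdot/t)$ are bounded on $E$ locally uniformly in $t>0$, and $t\mapsto v(\cdot/t)$ is continuous for $v$ in the dense subspace of radial Schwartz functions.

Since $[v(\cdot/t)]^2=t^{N-2s}[v]^2$ and $\Psi(v(\cdot/t))=t^N\Psi(v)$, the functional $\Phi=\cL\circ\pi$ is
\begin{equation}\label{Phi}
\Phi(v)=\tfrac12\rho^{1-\sigma}[v]^2-\rho\,\Psi(v).
\end{equation}

\begin{proposition}\label{prop:Phi}
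\begin{itemize}
\item[\textnormal{(i)}] $\Phi\in C^1(E\setminus\{0\})$, and $\Phi'$ is bounded and uniformly continuous on each set $W_R=\{v\in E\mid\|v\|\leq R,\ \|v\|_2\geq1/R\}$.
\item[\textnormal{(ii)}] For $u\in\cS_m$ and $\phi\in E$,
\begin{equation}\label{key}
\Phi'(u)\phi=[u,\phi]+\mu(u)\intRN u\phi-\Psi'(u)\phi,\qquad \mu(u)=\frac{\sigma[u]^2-2\cL(u)}m .
\end{equation}
\item[\textnormal{(iii)}] If $u\in\cS_m$, $\cL(u)<0$ and $\Phi'(u)=0$, then $u$ is a Pohozaev solution of \eqref{Pm}.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\rho'(v)\phi=-\frac{2\rho^2}m\intRN v\phi$. Differentiating \eqref{Phi} therefore gives
$$
\Phi'(v)\phi=\rho^{1-\sigma}[v,\phi]-\rho\,\Psi'(v)\phi+\frac{\rho^2}m\Big(2\Psi(v)-(1-\sigma)\rho^{-\sigma}[v]^2\Big)\intRN v\phi .
$$
On $W_R$ we have $mR^{-2}\le\rho\le mR^2$. By Lemma \ref{lem:basic}(i), every factor in this formula is bounded and uniformly continuous on $W_R$. This proves (i).

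For (ii), put $\rho=1$ and note that $2\Psi(u)-(1-\sigma)[u]^2=\sigma[u]^2-2\cL(u)$.

In (iii), equation \eqref{weak} holds with $\mu=\mu(u)>0$. The relation $m\mu=2\Psi(u)-(1-\sigma)[u]^2$, multiplied by $N/2$, is \eqref{poh}.
\end{proof}

We now determine where $\Phi$ is negative. Define
$$
\cG=\{v\in E\mid\Psi(v)>0\},\qquad Q(v)=\Big(\frac{\|v\|_2^{2\sigma}[v]^2}{2\Psi(v)}\Big)^{1/\sigma}\quad(v\in\cG).
$$
Neither $\cG$ nor $Q$ depends on $m$; the quotient $Q$ is an analogue of Weinstein's functional \cite{Wei}. By \eqref{Phi},
\begin{equation}\label{sign}
\Phi(v)<0\quad\Longleftrightarrow\quad v\in\cG\ \text{ and }\ Q(v)<m .
\end{equation}
The next lemma replaces the construction of odd maps in \cite{BL2}. It uses the signs of polynomials, a familiar device in applications of the Borsuk-Ulam theorem.

\begin{lemma}\label{lem:test}
\begin{itemize}
\item[\textnormal{(i)}] $\cG\neq\emptyset$. Under \textnormal{(g4)}, $\inf_\cG Q=0$.
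\item[\textnormal{(ii)}] Assume \textnormal{(g5)}. For each $k\geq1$ there is an odd continuous map $h$ from the unit sphere $\Sph^{k-1}\subset\R^k$ into $\cG$. Under \textnormal{(g4)}, $\max Q\circ h$ can be made arbitrarily small.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii). The same argument with $k=1$ and the single point $\xi=1$ proves (i): all the functions are then nonnegative, and (g5) is not needed.

For $\xi\in\Sph^{k-1}$ let
$$
w_\xi(x)=(1-|x|^2)_+\sum_{j=1}^k\xi_j|x|^{2(j-1)} .
$$
This function is radial and Lipschitz, and it vanishes outside the unit ball $B$. It is nonzero a.e.\ in $B$, because a nonzero polynomial has finitely many roots. The maps
$$
h_n(\xi)=t_0\tanh(n\,w_\xi)
$$
are odd and continuous from $\Sph^{k-1}$ into $H^1_r(\R^N)\subset E$.

We claim that $h_n(\Sph^{k-1})\subset\cG$ for some $n$. If not, there are $\xi^n\in\Sph^{k-1}$ with $\Psi(h_n(\xi^n))\leq0$, and $\xi^n\to\xi$ along a subsequence. Along it, $|h_n(\xi^n)|\to t_0$ a.e.\ in $B$. Since $G$ is even, dominated convergence gives $\Psi(h_n(\xi^n))\to G(t_0)|B|>0$, a contradiction.

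Now assume (g4), so that $G(t)/|t|^{p+1}\to+\infty$ as $t\to0$. For $\xi\in\Sph^{k-1}$, the norms $\|w_\xi\|_\infty$ and $\|w_\xi\|$ are bounded and $\|w_\xi\|_{p+1}$ is bounded away from zero. Hence, as $\eps\to0^+$, we have $\eps^{-(p+1)}\Psi(\eps w_\xi)\to+\infty$ and
$$
Q(\eps w_\xi)^\sigma=\frac{\|w_\xi\|_2^{2\sigma}[w_\xi]^2}{2\,\eps^{-(p+1)}\Psi(\eps w_\xi)}\to0,
$$
both uniformly in $\xi$. Take $h(\xi)=\eps w_\xi$ with $\eps$ small.
\end{proof}

\section{Palais-Smale condition}\label{sec:PS}

For $c<0$ let
$$
K_c=\{u\in\cS_m\mid\cL(u)=c,\ \Phi'(u)=0\}.
$$
By Proposition \ref{prop:Phi}(iii), its elements are Pohozaev solutions. Because $\Phi$ is dilation invariant, compactness cannot be expected in all of $E\setminus\{0\}$. We need it only for sequences lying on $\cS_m$.

\begin{proposition}\label{prop:PS}
Let $u_n\in\cS_m$ satisfy $\cL(u_n)\to c<0$ and $\Phi'(u_n)\to0$ in $E^*$. Then a subsequence converges in $E$ to a point of $K_c$.
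\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(ii), $(u_n)$ is bounded. Along a subsequence, $u_n\rightharpoonup u$ and $\mu(u_n)\to\mu$. The formula for $\mu(u_n)$ in \eqref{key} gives
$$
\mu\geq-2c/m>0 .
$$
So $[v,\phi]+\mu\intRN v\phi$ is an equivalent scalar product on $E$, and $(-\Delta)^s+\mu:E\to E^*$ is an isomorphism. By \eqref{key} and Lemma \ref{lem:basic}(i),
$$
\big((-\Delta)^s+\mu\big)u_n=\Phi'(u_n)+\Psi'(u_n)+\big(\mu-\mu(u_n)\big)u_n\to\Psi'(u)\quad\text{in }E^* .
$$
Hence $(u_n)$ converges in $E$, and its limit lies in $K_c$ by continuity.
\end{proof}

\begin{corollary}\label{cor:PS}
Let $c<0$. Then $K_c$ is compact. For each open set $U\supset K_c$, possibly empty, there is $\delta\in(0,|c|)$ such that
\begin{equation}\label{slope}
\|\Phi'(u)\|_{E^*}^2\geq\delta\qquad\text{whenever }u\in\cS_m\setminus U\text{ and }|\cL(u)-c|\leq\delta .
\end{equation}
\end{corollary}

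\begin{proof}
Compactness is a special case of Proposition \ref{prop:PS}. If no such $\delta$ existed, the same proposition would give a point of $K_c$ in the closed set $\cS_m\setminus U$.
\end{proof}

\section{Construction of a deformation map}\label{sec:def}

\begin{proposition}\label{prop:def}
Let $c<0$ and let $U\supset K_c$ be open. There are $\eps\in(0,|c|)$ and a continuous map $\eta:\cS_m^0\to\cS_m$ such that
$$
\eta\big(\cS_m^{c+\eps}\setminus U\big)\subset\cS_m^{c-\eps}.
$$
Under \textnormal{(g5)}, $\eta$ is odd.
\end{proposition}

\begin{proof}
Let $V(v)\in E$ be the gradient of $\Phi$ for the scalar product $(\cdot,\cdot)$ of $E$, and take $\delta$ from Corollary \ref{cor:PS}. By Lemma \ref{lem:basic}(ii) and Proposition \ref{prop:Phi}(i), there is $M>0$ with $\|V\|\leq M$ on $\cS_m^0$. The points $u-tV(u)$ with $u\in\cS^0_m$ and $0\leq t\le\sqrt m/(2M)$ all lie in one set $W_R$. As $V$ is uniformly continuous there, we can fix $0<\tau\leq\min\{1,\sqrt m/(2M)\}$ such that
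$$
M\,\big\|V\big(u-tV(u)\big)-V(u)\big\|\leq\delta/2\qquad\text{for all }u\in\cS_m^0,\ t\in[0,\tau].
$$
Define
$$
\eta(u)=\pi\big(u-\tau V(u)\big),\qquad\eps=\tau\delta/4 .
$$
The map $\eta$ is continuous. Under (g5), $\Phi$ is even, so $V$ and $\eta$ are odd. For $u\in\cS_m^0$,
\begin{align*}
\cL(\eta(u))=\Phi\big(u-\tau V(u)\big)&=\cL(u)-\int_0^\tau\big(V(u-tV(u)),V(u)\big)\,dt\\
&\leq\cL(u)-\tau\|V(u)\|^2+\tau\delta/2 .
\end{align*}
Let $u\in\cS_m^{c+\eps}\setminus U$. If $\cL(u)\geq c-\delta$, then \eqref{slope} applies and $\cL(\eta(u))\leq c+\eps-\tau\delta/2=c-\eps$. If $\cL(u)<c-\delta$, then $\cL(\eta(u))\leq c-\delta/2\leq c-\eps$.
\end{proof}

\section{Minimizers on the sphere}\label{sec:min}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Set
$$
m_0=\inf_{\cG}Q,\qquad \kappa_m=\inf_{\cS_m}\cL=\inf_{E\setminus\{0\}}\Phi .
$$
By Lemma \ref{lem:test}(i), $m_0$ is finite, and $m_0=0$ under (g4). By Lemma \ref{lem:basic}(ii), $\kappa_m>-\infty$. By \eqref{sign}, $\kappa_m<0$ if and only if $m>m_0$.

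Let $m>m_0$. If $K_{\kappa_m}$ were empty, Proposition \ref{prop:def} with $U=\emptyset$ would map the nonempty set $\cS_m^{\kappa_m+\eps}$ into the empty set $\cS_m^{\kappa_m-\eps}$. So $K_{\kappa_m}\ne\emptyset$, and any of its elements is both a minimizer and a Pohozaev solution.
\end{proof}

\section{Multiple normalized solutions}\label{sec:mult}

Assumption (g5) is added throughout this section.

\subsection{Genus of the sublevel sets}

Let $A=-A$ be a closed subset of a Banach space, with $0\notin A$. Its genus $\gamma(A)$ is the least $n$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$. One sets $\gamma(\emptyset)=0$, and $\gamma(A)=\infty$ if there is no such $n$. For sets of this kind the following facts hold \cite[Chapter 7]{Rab}.
\begin{itemize}
\item[($\gamma1$)] If there is an odd continuous map $A\to B$, for instance an inclusion, then $\gamma(A)\leq\gamma(B)$.
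\item[($\gamma2$)] $\gamma(A\cup B)\leq\gamma(A)+\gamma(B)$. In particular, a set of genus at least $q$ contains at least $q$ pairs $\pm u$.
\item[($\gamma3$)] If $A$ is compact, then $\gamma(A)<\infty$. For small $r>0$, the closed $r$-neighbourhood of $A$ omits $0$ and has genus $\gamma(A)$.
\item[($\gamma4$)] The boundary of a bounded open symmetric neighbourhood of $0$ in $\R^k$ has genus $k$.
\end{itemize}

\begin{lemma}\label{lem:jump}
For every $c<0$ one has $\gamma(K_c)<\infty$, and there is $\eps>0$ such that
\begin{equation}\label{jump}
\gamma\big(\cS_m^{c+\eps}\big)\leq\gamma\big(\cS_m^{c-\eps}\big)+\gamma(K_c).
\end{equation}
\end{lemma}

\begin{proof}
The set $K_c$ is compact and symmetric. By ($\gamma3$), it has an open symmetric neighbourhood $U$ with $\gamma(\overline U)=\gamma(K_c)<\infty$; take $U=\emptyset$ if $K_c=\emptyset$. Proposition \ref{prop:def} and ($\gamma1$) give $\gamma(\cS_m^{c+\eps}\setminus U)\leq\gamma(\cS_m^{c-\eps})$ for some $\eps>0$. Now apply ($\gamma1$) and ($\gamma2$) to $\cS_m^{c+\eps}\subset(\cS_m^{c+\eps}\setminus U)\cup\overline U$.
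\end{proof}

\subsection{Minimax values $m_k$ and $c_k$}

For $k\geq1$ define
\begin{align*}
m_k&=\inf\Big\{\max_AQ\ \Big|\ A\subset\cG\text{ compact and symmetric},\ \gamma(A)\geq k\Big\},\\
c_k&=\inf\big\{c\in\R\mid\gamma(\cS_m^c)\geq k\big\},
\end{align*}
with $\inf\emptyset=+\infty$. Clearly $-\infty<\kappa_m=c_1\leq c_2\leq\cdots$.

\begin{lemma}\label{lem:neg}
Each $m_k$ is finite, and $m_k=0$ under \textnormal{(g4)}. If $m>m_k$, then $c_k<0$.
\end{lemma}

\begin{proof}
For $h$ as in Lemma \ref{lem:test}(ii), the set $h(\Sph^{k-1})$ has genus at least $k$, by ($\gamma1$) and ($\gamma4$). This proves the first two claims.

If $m>m_k$, choose an admissible set $A$ with $\max_AQ<m$. Then $b=\max_A\Phi<0$ by \eqref{sign}. The odd continuous map $\pi$ sends $A$ into $\cS_m^b$. Hence $\gamma(\cS_m^b)\geq k$ and $c_k\leq b<0$.
\end{proof}

\subsection{Multiplicity theorem}

\begin{proof}[Proof of Theorem \ref{th:3}]
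(i) Let $m>m_k$, so that $c_1\leq\dots\leq c_k<0$. Suppose that a value $c$ occurs $q\geq1$ times in this list, say $c=c_j=\dots=c_{j+q-1}$. For every $\eps>0$,
$$
\gamma\big(\cS_m^{c+\eps}\big)\geq j+q-1,\qquad\gamma\big(\cS_m^{c-\eps}\big)\leq j-1 .
$$
By \eqref{jump}, $\gamma(K_c)\geq q$. So $K_c$ contains at least $q$ pairs of Pohozaev solutions. Summing over the distinct values in the list gives at least $k$ pairs.

(ii) Under (g4), for any $m>0$ we have $c_k<0$ for all $k$, and $K_{c_k}\neq\emptyset$ by the proof of (i). Let $c=\lim_kc_k\leq0$. For every $\eps>0$ we have $\gamma(\cS_m^{c+\eps})=\infty$, since $c+\eps>c_k$ for all $k$. We also have $\gamma(\cS_m^{c-\eps})<\infty$, since $c-\eps<c_k$ for some $k$. If $c<0$, this contradicts Lemma \ref{lem:jump}. Thus $c_k\to0$. Choose a strictly increasing subsequence $(c_{k_n})$ and points $u_n\in K_{c_{k_n}}$. These are the required solutions.
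\end{proof}

\begin{remark}
The shorter proof loses nothing in the range of masses. Our $m_0$ is the exact threshold for the existence of points of negative energy on $\cS_m$, so it is at most the one in \cite{CGT}.

For multiplicity, let $J_\mu=\cL+\frac\mu2\|\cdot\|_2^2$ and let $D$ be the closed unit ball of $\R^k$. The threshold in \cite{CGT} is the infimum of $\frac2\mu\max_DJ_\mu\circ h$ over all $\mu>0$ and all odd continuous $h:D\to E$ with $J_\mu\circ h<0$ on $\partial D$. If $m$ exceeds it, choose such $\mu$ and $h$ with $\max_D J_\mu\circ h<\mu m/2$, and put
$$
O=\{\xi\in\R^k\mid|\xi|<1,\ \|h(\xi)\|_2^2<m\}.
$$
Let $v=h(\xi)$ with $\xi\in\partial O$. Either $\|v\|_2^2=m$, or $\|v\|_2^2<m$ and $\xi\in\partial D$. In both cases $\cL(v)<0$ and $\rho(v)\geq1$, so $\Phi(v)\leq\rho(v)\cL(v)<0$ by \eqref{Phi}. The set $h(\partial O)$ has genus at least $k$, and \eqref{sign} gives $m>m_k$. Hence our $m_k$ is also at most the one in \cite{CGT}.
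\end{remark}

\end{document}
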